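\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Slicing a 2-sphere without surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Liokumovich's theorem that a Riemannian sphere $M$
with $k\geq 0$ holes carries a Morse function, constant on each boundary
component, with no fiber longer than
$C\sqrt{Area(M)}+length(\partial M)$. The constant drops from $52$ to $13.3$.
His theorems on maps to trivalent trees and on cutting off a third of the area
follow with the same constant. We glue Morse functions by solving a quadratic
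equation, and this requires no control on the topology of the pieces.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact Riemannian surface diffeomorphic to a sphere with
$k\geq 0$ holes. We write $|\cdot|$ for area and $\ell(\cdot)$ for length, that is,
one-dimensional Hausdorff measure. This paper is about cutting $M$ along curves
whose length is controlled by $\sqrt{|M|}$.

Papasoglu \cite{P}, and independently Balacheff and Sabourau \cite{BS}, found
such a curve on every 2-sphere with at least a quarter of the area on each
side. Spheres with three long thin legs show that no fraction above one third
is possible. Liokumovich \cite{L1} reached one third. He proved the
following two theorems with the constant $26$.

\begin{theorem}\label{third}
On a Riemannian 2-sphere $M$, some simple closed curve of length at most
$13.3\sqrt{|M|}$ bounds two discs that each contain at least a third of the area.
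\end{theorem}

\begin{theorem}\label{tree}
A Riemannian 2-sphere $M$ maps continuously onto a trivalent tree with no fiber
longer than $13.3\sqrt{|M|}$. The fibers over terminal vertices, interior points of
edges and trivalent vertices are points, circles and $\theta$-graphs, respectively.
\end{theorem}

The main theorem of \cite{L1} bounds whole level sets of a real function. It is
the next statement, with $52$ in place of $13.3$.

\begin{theorem}\label{morse}
A Riemannian sphere $M$ with $k\geq 0$ holes carries a Morse function that is
constant on each component of $\partial M$ and has no fiber longer than
$13.3\sqrt{|M|}+\ell(\partial M)$.
\end{theorem}

Our aim is a short proof of Theorem \ref{morse}. It occupies Sections 2 and 3.
In Section 4 we deduce the other two theorems from it. For those two,
Balacheff \cite{B} has the better constant $7.6$, but his argument does not
give Theorem \ref{morse}. Sweepouts of closed surfaces by short 1-cycles, with
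larger constants, are constructed in \cite{BS,GL,L2}.

As in these papers, we cut repeatedly and sum a geometric series
(see also \cite{LNR}). A set of area $a$ can be cut, at the cost of length
$\sqrt{\pi a}$, into two sets of area at most $\frac34 a$. This accounts for the constant
\[
C=\sum_{j=0}^{\infty}\sqrt{\pi}\,\Big(\frac34\Big)^{j/2}=(4+2\sqrt3)\sqrt{\pi}<13.3 .
\]

Most of the work in \cite{L1} goes into reassembling the pieces. The cuts
must be put in a special position, the pieces are attached in a suitable order by
surgeries on foliations, and pieces of small area need inductions of their own.
The arguments for relative cycles in \cite{GL,L2} are more flexible, but the
passage from their output to a smooth Morse function is a further step.
Related gluing constructions are given in \cite{S} for piecewise linear
functions and in \cite{CL} for nested sweepouts.

We keep all functions defined on one closed surface, and measure only the part of a
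fiber that lies in a given compact set. The main point is Proposition \ref{gluing}.
Two Morse functions $f_-<0<f_+$ are glued across a curve $\{u=0\}$ by solving
\[
(F-f_-)(f_+-F)\,u=F/n
\]
for $F$. As $n\to\infty$, the equation of a fiber of $F$ factors into the
equation of the curve and the equations of fibers of $f_\pm$. The length bound
can be read off from this. The one proposition serves for the inductive step,
for sets of small area and for the boundary condition. We have not found this
construction in the literature.

No result of the papers above is used in the proofs of Theorems
\ref{third}--\ref{morse}. Besides standard facts about Morse functions and length, we
use two classical theorems. By uniformization, every Riemannian 2-sphere is
conformal to the round one. By Helly's theorem, a family of compact convex sets
in $\mathbb R^3$ has a common point if any four of its members do.

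\section{Subdivision by circles}

From now on $S$ is a Riemannian 2-sphere. Suppose a smooth closed 1-dimensional submanifold
$\gamma$ divides $S$ into two closed regions $S_-$ and $S_+$ with common
boundary $\gamma$. We call $\gamma$ a \emph{cut}, and for $K\subset S$ we put
$K_\pm=K\cap S_\pm$.

\begin{proposition}\label{cut}
For every compact set $K\subset S$ of positive area there is a cut $\gamma$ with
\[
|K_\pm|\leq \tfrac34|K| \qquad\text{and}\qquad \ell(\gamma\cap K)\leq\sqrt{\pi|K|}.
\]
\end{proposition}

The proof is the separator argument of Miller, Teng, Thurston and Vavasis
\cite{MTTV} (see also \cite{ST}), applied to a measure instead of a disc packing.
Its first step is Rado's centerpoint theorem \cite{Ra}, and the conformal
normalization is akin to that of Hersch \cite{H}.

\begin{proof}
Identify $S$ conformally with the boundary of the closed unit ball
$B\subset\mathbb R^3$. Call a closed half-space $H$ \emph{heavy} if
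$|H\cap K|>\frac34|K|$, where area is still measured in the metric of $S$.
Any four heavy half-spaces share a point of $K$. By Helly's theorem some point $p\in B$
lies in all of them. No heavy half-space has $p$ on its boundary: circles have
zero area, so we could shrink it to a heavy half-space missing $p$.
Thus every plane through $p$ has at most $\frac34|K|$ on each side.
In particular $p\notin\partial B$, as the tangent plane would violate this.

Move $p$ to the origin by an isometry of the Klein model of hyperbolic space.
This map takes planes to planes and is conformal on $\partial B$. So we may assume that
every great circle $\gamma$ satisfies $|K_\pm|\leq\frac34|K|$.

Write the metric of $S$ as $\rho^2g_0$, where $g_0$ is the round metric, with
area element $dA_0$. The average of the $g_0$-length measures of all great
circles is rotation invariant and has mass $2\pi$, so it equals $\frac12dA_0$.
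The average of $\ell(\gamma\cap K)$ is therefore
\[
\frac12\int_K\rho\,dA_0\leq\frac12\sqrt{4\pi}\,\Big(\int_K\rho^2\,dA_0\Big)^{1/2}
=\sqrt{\pi|K|}. \qedhere
\]
\end{proof}

\section{Morse function}

We require Morse functions to take distinct values at distinct critical points.
The following terminology comes from \cite{L1}.

\begin{definition}
An $m$-function on $M$ is a Morse function that has no critical points on
$\partial M$ and is constant on each boundary component, these constants
being different from each other and from the critical values.
\end{definition}

\begin{theorem}\label{morse1}
For every $\epsilon>0$ there is an $m$-function on $M$ with no fiber longer than
$C\sqrt{|M|}+\ell(\partial M)+\epsilon$.
\end{theorem}

Since $C<13.3$, this contains Theorem \ref{morse}.

For a compact set $K\subset S$ and a smooth function $f$ on $S$, put
\[
W(f,K)=\sup_{t\in\mathbb R}\ell\big(f^{-1}(t)\cap K\big),\qquad
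w(K)=\inf\{W(f,K): f\text{ is Morse on }S\}.
\]
Clearly $w(K')\leq w(K)$ when $K'\subset K$. Convergence and smallness of functions
always refer to the $C^\infty$ topology. Recall that Morse functions on a closed
manifold form an open dense set \cite[Chapter 6]{Hi}. If $f$ has no critical
points in a compact set $A$, then $f+h$ is Morse for some arbitrarily small $h$
vanishing on $A$: cut off a Morse perturbation inside a compact neighbourhood of $A$
that is free of critical points.

We need one fact about lengths of zero sets.

\begin{lemma}\label{limit}
Let $G_n\to G$ be smooth functions on $S$. Suppose that only finitely many zeros
of $G$ are critical points, and that $G$ vanishes to finite order at each of them.
Then for every compact set $K$,
\[
\limsup_{n\to\infty}\ell\big(G_n^{-1}(0)\cap K\big)\leq\ell\big(G^{-1}(0)\cap K\big).
\]
\end{lemma}

\begin{proof}
Let $p$ be a critical zero, of order $m$. Choose coordinates centered at $p$ in which
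the leading Taylor term of $G$ vanishes identically on neither axis. On a fixed small
square around $p$, and for large $n$, the derivatives $\partial_x^mG_n$ and
$\partial_y^mG_n$ have no zeros. By Rolle's theorem, $G_n$ has at most $m$ zeros on
each horizontal or vertical segment of the square. Its zero set there is covered by the
smooth curves $\{\partial_x^jG_n=0\neq\partial_x^{j+1}G_n\}$, $0\le j<m$. So its
Euclidean length is at most the sum of the lengths of its two coordinate projections, counted with
multiplicity. In a concentric square of side $s$ this sum is at most $2ms$.

Given $\epsilon>0$, we can therefore choose open squares around the critical zeros
in which $G_n^{-1}(0)$ has total length less than $\epsilon$ for all large $n$.
Let $K'$ be the part of $K$ outside these squares. Let $V$ be a neighbourhood
of $K'$ whose closure contains no critical zero. By the implicit function theorem,
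for large $n$ the set $G_n^{-1}(0)\cap K'$ lies in a normal graph over the curve
$G^{-1}(0)\cap V$, and these graphs converge to the curve in $C^1$. Hence the upper
limit in question is at most $\epsilon+\ell(G^{-1}(0)\cap V)<\infty$.
Now shrink $V$ to $K'$ and let $\epsilon\to0$.
\end{proof}

\begin{corollary}\label{stable}
If $f_n\to f$ and $f$ is Morse, then $\limsup W(f_n,K)\leq W(f,K)$.
\end{corollary}

\begin{proof}
Any sequence of values $t_n\in f_n(S)$ has a convergent subsequence. Apply Lemma
\ref{limit} to $f_n-t_n$ along it.
\end{proof}

\begin{proposition}\label{gluing}
Let $\gamma$ be a cut, let $K\subset S$ be compact and let $L>\max\{w(K_-),w(K_+)\}$.
Then there is a Morse function $F$ on $S$ that has $\gamma$ as its zero set, has no
critical points on $\gamma$, and satisfies $W(F,K)\leq\ell(\gamma\cap K)+L$.
In particular,
\begin{equation}\label{sub}
w(K)\leq\ell(\gamma\cap K)+\max\{w(K_-),w(K_+)\}.
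\end{equation}
\end{proposition}

\begin{proof}
Choose Morse functions $f_\pm$ on $S$ with $W(f_\pm,K_\pm)<L$. By Corollary
\ref{stable} we may perturb them so that their restrictions to $\gamma$ are
Morse as well. After adding constants, $f_-<0<f_+$ on all of $S$. Let $u$ be a
smooth function with $S_\pm=\{\pm u\geq0\}$ and $du\neq0$ along $\gamma$.

For $a<0<b$, the function $t\mapsto t/((t-a)(b-t))$ is an increasing
diffeomorphism of $(a,b)$ onto $\mathbb R$, because its derivative has
numerator $t^2-ab>0$. So for each $n\geq1$ there is a unique function
$F_n$ with $f_-<F_n<f_+$ and
\begin{equation}\label{quadratic}
(F_n-f_-)(f_+-F_n)\,u=F_n/n .
\end{equation}
It is smooth, it has the same sign as $u$, and $dF_n\neq0$ along $\gamma$.
Choose $h_n$ vanishing near $\gamma$ so that $F_n+h_n$ is Morse. We take $h_n$ so
small that $F_n+h_n$ still has the sign of $u$, and that $h_n\to0$.

We claim that $F=F_n+h_n$ works for some $n$. Otherwise, for each $n$ there is
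a fiber $Z_n=\{F_n+h_n=t_n\}$ with $\ell(Z_n\cap K)>\ell(\gamma\cap K)+L$.
The $t_n$ are bounded. Passing to a subsequence, we may assume that $t_n\to t$
and, the other case being symmetric, that all $t_n\leq0$. Then $Z_n\cap K\subset K_-$.
By (\ref{quadratic}), $Z_n$ lies in the zero set of
\[
G_n=(t_n-h_n-f_-)(f_+-t_n+h_n)\,u-(t_n-h_n)/n ,
\]
and these functions converge to
\[
G=(t-f_-)(f_+-t)\,u .
\]
The middle factor is positive, so $G^{-1}(0)=f_-^{-1}(t)\cup\gamma$.
A critical zero of $G$ is either a critical point of $f_-$ or a point of the
finite set $f_-^{-1}(t)\cap\gamma$. At such a point $G$ vanishes to order at most $3$.
Lemma \ref{limit}, applied to $K_-$, now gives the contradiction
\[
\limsup\ell(Z_n\cap K)\leq\ell\big(f_-^{-1}(t)\cap K_-\big)+\ell(\gamma\cap K)
<L+\ell(\gamma\cap K). \qedhere
\]
\end{proof}

Put $\omega(a)=\sup\{w(K): K\subset S\text{ compact},\ |K|\leq a\}$. The base of
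the induction follows from (\ref{sub}) by a covering argument, of a kind used in
\cite{G,L2}.

\begin{lemma}\label{small}
The function $\omega$ is finite, and $\omega(a)\to0$ as $a\to0$.
\end{lemma}

\begin{proof}
Fix $r>0$ so small that on every closed geodesic disc $D$ of radius $2r$ normal coordinates are
defined and their level sets have length at most $5r$. A normal coordinate extends from $D$ to a
Morse function on $S$, so $w(D)\leq5r$.

Cover $S$ by $N$ open discs of radius $r$, and let $|K|\leq a$. By the coarea
formula we can enlarge each disc to a concentric one, of radius between $r$ and $2r$,
whose boundary meets $K$ in length at most $a/r$. Remove these open discs from $K$ one
at a time, applying (\ref{sub}) at each step. Nothing is left after $N$ steps, so
$\omega(a)\leq Na/r+5r$. Let $a\to0$ and then $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{morse1}]
Attach a disc to each boundary component of $M$ and extend the metric in any smooth way.
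This gives a sphere $S\supset M$. Proposition \ref{cut} and (\ref{sub}) show that
\[
\omega(a)\leq\sqrt{\pi a}+\omega(\tfrac34a).
\]
Iterating and using Lemma \ref{small}, we get $\omega(a)\leq C\sqrt a$. Hence
$w(M)\leq C\sqrt{|M|}$, which proves the theorem if $\partial M$ is empty.

Otherwise apply Proposition \ref{gluing} with $K=M$ and $\gamma=\partial M$.
As $w(K_\pm)\leq w(M)$, we obtain a Morse function $F$ with regular zero set
$\partial M$ and
\[
W(F,M)\leq\ell(\partial M)+C\sqrt{|M|}+\epsilon/2 .
\]
Add to $F$ a small function that equals different constants near different boundary
components. The result is an $m$-function on $M$, and by Corollary \ref{stable}
it satisfies the required bound.
\end{proof}

\begin{remark}\label{cr}
The general theorems of \cite{L1} are phrased in terms of $c(r)$, $0<r\leq\frac14$.
This is the supremum, over spheres of area $1$, of the infimal length of a simple
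closed curve with area at least $r$ on each side. The constant there is
$c(r)/(1-\sqrt{1-r})$ for maps to trees, and twice that for $m$-functions.
Our argument gives the smaller one for both.

Indeed, let $|K|>0$ and $\eta>0$. Shrink the metric outside $K$ until the sphere has area
at most $(1+\eta)|K|$. The definition of $c(r)$ then gives, after smoothing, a cut with
\[
\ell(\gamma\cap K)\leq(c(r)+\eta)\sqrt{(1+\eta)|K|},\qquad |K_\pm|\leq(1-r+\eta)|K|.
\]
Use this in place of Proposition \ref{cut} and let $\eta\to0$. Theorem \ref{morse1},
and with it Theorem \ref{tree1} below, follows with $C$ replaced by $c(r)/(1-\sqrt{1-r})$.
In particular, Papasoglu's bound $c(\frac14)\leq2\sqrt3$ \cite{P} gives all three theorems
with the constant $26$, without uniformization.
\end{remark}

\section{$T$-maps}

We again use the terminology of \cite{L1}.

\begin{definition}
A $T$-map is a continuous map of $M$ onto a finite tree with vertices of degree $1$ and $3$,
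whose fibers are as follows. Each boundary component is the fiber over a terminal vertex,
and the other terminal vertices have one-point fibers. Fibers over interior points of edges
are circles, and fibers over trivalent vertices are $\theta$-graphs.
\end{definition}

\begin{theorem}\label{tree1}
For every $\epsilon>0$ there is a $T$-map of $M$ with no fiber longer than
$C\sqrt{|M|}+\ell(\partial M)+\epsilon$.
\end{theorem}

Theorem \ref{tree} is the case without boundary.

\begin{proof}
Take $F$ from Theorem \ref{morse1}, with $\epsilon/2$ in place of $\epsilon$.
Collapsing the connected components of its fibers gives the map $q:M\to T$ onto its Reeb
graph \cite{Re}. Interior points of edges correspond to circles, and terminal vertices to
local extrema and boundary components. Since $M$ is orientable, each saddle gives a trivalent
vertex, whose fiber is a figure eight. Every circle in the interior of $M$ separates, so $T$
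is a tree. It remains to turn each figure eight into a $\theta$ by stretching its
double point to a short segment.

Around each saddle take a rescaled Morse chart $Q=[-1,1]^2$ in which
$F=const\pm s^2(x^2-y^2)$, with $s$ small. Lengths in $Q$ are at most $O(s)$ times
Euclidean lengths. The figure eight meets $Q$ in the four rays $|x|=|y|$. Each of its loops
joins two adjacent rays, because two closed curves in a sphere cannot cross exactly once.
Exchanging $x$ and $y$ if necessary, we may assume that one loop joins the two
rays with $x>0$. Define $\varphi:M\to M$ to be the identity outside the squares, and in
each square put
\[
\varphi(x,y)=\big(x,\ |x|\,y+(1-|x|)\,\psi(y)\big),\qquad
\psi(y)=\operatorname{sign}(y)\max\{2|y|-1,0\}.
\]
This map is continuous. It collapses each segment $I=\{0\}\times[-\frac12,\frac12]$ to the
saddle and is one-to-one elsewhere. The preimage of the four rays is the union of $I$ and
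the curves $y=\pm1/(2-|x|)$. So the preimage of the figure eight consists of
three arcs joining the ends of $I$, and $q\circ\varphi$ is a $T$-map.

Outside the squares the fibers have not changed. The lines $x=0$ and $y=\pm\frac12$ divide
$Q$ into six rectangles. On each of them $(x^2-y^2)\circ\varphi$ is a nonconstant
polynomial of degree at most $4$. By Crofton's formula its level sets have uniformly
bounded Euclidean length. Thus lengths of fibers grow by $O(s)$, which is less than
$\epsilon/2$ for small $s$.
\end{proof}

The last step is essentially that of \cite{L1}.

\begin{proof}[Proof of Theorem \ref{third}]
Let $f:M\to T$ be the map of Theorem \ref{tree}, and give the edges of $T$ unit length.
Choose $v\in T$ minimizing $\int_M d_T(v,f(x))\,dA(x)$. The preimage of each component of
$T\setminus\{v\}$ has area at most $\frac12|M|$, for otherwise moving $v$ slightly into that
component would decrease the integral. So every component of $M\setminus f^{-1}(v)$ has
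area at most $\frac12|M|$.

It follows that $f^{-1}(v)$ is not a point, so it is a circle or a $\theta$-graph.
Its complement consists of two or three discs, each bounded by a simple closed
curve in $f^{-1}(v)$. The largest of them has area between $\frac13|M|$ and
$\frac12|M|$, and its boundary is the required curve.
\end{proof}

\begin{thebibliography}{MTTV}

\bibitem[B]{B} F. Balacheff, \emph{Measurements of Riemannian two-disks and two-spheres},
Pacific J. Math. 275 (2015); arXiv:1401.7184.

\bibitem[BS]{BS} F. Balacheff and S. Sabourau, \emph{Diastolic and isoperimetric inequalities
on surfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010); arXiv:2402.01554.

\bibitem[CL]{CL} G. R. Chambers and Y. Liokumovich, \emph{Existence of minimal hypersurfaces in
complete manifolds of finite volume}, Invent. Math. 219 (2020); arXiv:1609.04058.

\bibitem[GL]{GL} P. Glynn-Adey and Y. Liokumovich, \emph{Width, Ricci curvature, and minimal
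hypersurfaces}, J. Differential Geom. 105 (2017); arXiv:1408.3656.

\bibitem[G]{G} L. Guth, \emph{The width-volume inequality}, Geom. Funct. Anal. 17 (2007),
1139--1179.

\bibitem[H]{H} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes
sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A 270 (1970), 1645--1648.

\bibitem[Hi]{Hi} M. W. Hirsch, \emph{Differential Topology}, Graduate Texts in Mathematics 33,
Springer, 1976.

\bibitem[L1]{L1} Y. Liokumovich, \emph{Slicing a 2-sphere}, J. Topol. Anal. 6 (2014);
arXiv:1401.0060.

\bibitem[L2]{L2} Y. Liokumovich, \emph{Families of short cycles on Riemannian surfaces},
Duke Math. J. 165 (2016); arXiv:1410.8436.

\bibitem[LNR]{LNR} Y. Liokumovich, A. Nabutovsky and R. Rotman, \emph{Contracting the boundary
of a Riemannian 2-disc}, Geom. Funct. Anal. 25 (2015); arXiv:1205.5474.

\bibitem[MTTV]{MTTV} G. L. Miller, S.-H. Teng, W. Thurston and S. A. Vavasis, \emph{Separators
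for sphere-packings and nearest neighbor graphs}, J. ACM 44 (1997), 1--29.

\bibitem[P]{P} P. Papasoglu, \emph{Cheeger constants of surfaces and isoperimetric
inequalities}, Trans. Amer. Math. Soc. 361 (2009); arXiv:0706.4449.

\bibitem[Ra]{Ra} R. Rado, \emph{A theorem on general measure}, J. London Math. Soc. 21 (1946),
291--300.

\bibitem[Re]{Re} G. Reeb, \emph{Sur les points singuliers d'une forme de Pfaff compl\`etement
int\'egrable ou d'une fonction num\'erique}, C. R. Acad. Sci. Paris 222 (1946), 847--849.

\bibitem[S]{S} S. Sabourau, \emph{Volume of minimal hypersurfaces in manifolds with nonnegative
Ricci curvature}, J. Reine Angew. Math. 731 (2017); arXiv:1408.4470.

\bibitem[ST]{ST} D. A. Spielman and S.-H. Teng, \emph{Disk packings and planar separators},
Proc. 12th ACM Symposium on Computational Geometry (1996), 349--358.

\end{thebibliography}

\end{document}
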